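\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\AWES}{\mathrm{AWES}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{On Tate cocycles in a tower of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taïbi's theorem that Tate cocycles can be chosen
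compatibly in a tower of number fields, together with the cochains relating them
to local fundamental cocycles. This theorem underlies his explicit description
of global rigid inner forms. We show that the Akizuki-Witt-Eckmann-Shapiro maps
occurring in its statement are the restriction maps for an increasing sequence
of Galois lattices. The theorem then asks for one homomorphism on the union of
these lattices, and we obtain it from a convergent subsequence of solutions at
finite level.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/F$ be a finite Galois extension of number fields. By comparing the
fundamental class of $E/F$ with those of its completions, Tate \cite{Tate66}
constructed a class of degree $2$ which governs the cohomology of tori split by
$E$. Kaletha \cite{Kalgri} used these classes, for $E$ running through a tower
$(E_k)_{k \geq 0}$, to build the Galois gerbe that defines global rigid inner
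forms. In order to compute with this gerbe one needs cocycles representing
Tate's classes, and an exact relation between the cocycles for $E_k$ and
$E_{k+1}$.

Over a local field such a relation was obtained by Kaletha \cite[Lemma
4.4]{Kalri}, following Langlands \cite[\S VI.1]{Lan}. The global problem was
solved by Taïbi \cite[Theorem 4.4.2]{Tai}. He defined by explicit formulas two
maps $\AWES^1_k$ and $\AWES^2_k$, taking cochains for $E_{k+1}/F$ to cochains for
$E_k/F$, and proved that all the choices in Tate's construction can be made
compatibly with them. From this he deduced a description at finite level of
Kaletha's gerbe and of its localization maps. Sempliner and Taylor \cite{ST} have
since developed a formalism of cocycles for Kottwitz's gerbes, in which the data
for two fields are related by means of an auxiliary adèlic element. The only
proofs of Taïbi's theorem that we know are the two in \cite[\S 4.4]{Tai}. Both
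rest on a calculus of the maps $\AWES^i_k$ for $i = 0,1,2$, established by direct
computation, and both correct the cochains one level after another.

In this paper we prove the same statement (Theorem \ref{t:main}) without this
calculus. Let $V_k$ be the set of places of $E_k$, and consider the Galois module
\[ L_k = \ker \big( \Z[\Gal(E_k/F) \times V_k] \longrightarrow \Z[V_k] \big),
\qquad (g,w) \longmapsto gw. \]
Summing over the lifts of $g$ embeds $L_k$ in $L_{k+1}$. A normalized $1$-cochain
with values in functions on $V_k$ is the same thing as a homomorphism on $L_k$,
and its coboundary measures the failure of this homomorphism to be equivariant.
Our main observation (Proposition \ref{p:dict}) is that \emph{$\AWES^1_k$ and
$\AWES^2_k$ are both restriction from $L_{k+1}$ to $L_k$}. The theorem thus
becomes a single equation
\[ \sigma(b(x)) / b(\sigma x) = z(\sigma, x) \]
for a homomorphism $b$ from $L = \bigcup_k L_k$ to idèle classes. Class field
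theory gives a solution on each $L_k$. We choose these solutions independently
of each other and divide each one by an average of its absolute value. A
subsequence then converges, and we lift the limit to idèles on a basis of $L$.

The gain over \cite{Tai} is the following. The map $\AWES^0_k$ does not appear.
The two computations in \cite[Lemma 4.3.2]{Tai}, which show that the maps
$\AWES^i_k$ commute with coboundaries, are not needed, because $L_k$ is a
submodule of $L_{k+1}$. The averaging replaces the inductive adjustment of norms
in \cite[Lemma 4.4.1]{Tai}, and with it the appeal to the vanishing of $H^1$.
Finally the lifts to idèles are compatible as soon as they are chosen.

Two ingredients of Taïbi's first proof remain. One is the compatibility of the
adèlic cocycles \cite[Lemma 4.2.2]{Tai}, which we prove as Lemma \ref{l:adelic}
by a shorter form of his change of variables. The other is the compactness of
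the group of idèle classes of norm one, whose use in a tower goes back to the
theory of Weil groups (\cite{AT}, \cite[\S 1]{Tate79}). Our passage to $L_k$ is
an instance of dimension shifting by the augmentation ideal, as in the splitting
modules of \cite{Tate52}. The formula for the embedding $L_k \to L_{k+1}$ is close
to the one defining inflation maps of character modules in \cite[\S 3.3]{Kalgri}
and \cite[\S 2.5]{KT}. Like Taïbi's first proof ours is not effective, so it does
not replace his second proof in the algorithm of \cite[\S 7]{Tai}. We use no
result of \cite{Tai}: the arithmetic input is listed in section
\ref{s:notation}.

\section{Notation}
\label{s:notation}

Throughout, $F$ is a number field with algebraic closure $\overline{F}$ and set
of places $V$, and $\Gamma = \Gal(\overline{F}/F)$. We are given finite Galois
extensions $F = E_0 \subset E_1 \subset \cdots$ of $F$ with union
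$\overline{F}$. Put $G_k = \Gal(E_k/F)$, and let $V_k$ be the set of places of
$E_k$. An element of $\Gamma$ and its image in $G_k$ are often denoted by the same
letter. For each $v \in V$ we are given a place of $\overline{F}$ above $v$, with
restriction $\dot{v}_k$ to $E_k$. Write $E_{k,\dot{v}}$ for the completion of
$E_k$ at $\dot{v}_k$, and $H_{k,v} = \Gal(E_{k,\dot{v}}/F_v)$ for the stabilizer
of $\dot{v}_k$ in $G_k$.

Let $I_k$ be the idèle group of $E_k$ and $C_k = I_k/E_k^{\times}$, and let $I$
and $C$ be their direct limits. The reduction of an idèle-valued map to idèle
classes is indicated by a bar. We are given finite subsets $S_0 \subset S_1
\subset \cdots$ of $V$, containing the archimedean places, such that the group
$I(E_k,S_k)$ of idèles which are units outside $S_k$ surjects onto $C_k$. Note
that $I(E_k,S_k) \subset I(E_{k+1},S_{k+1})$.

Coefficient groups are written multiplicatively and lattices additively. For a
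$\Gamma$-module $A$, the action on $\Maps(V_k,A)$ is given by $(\sigma f)(\sigma
w) = \sigma(f(w))$. The coboundary of a $1$-cochain is $\dd\beta(\sigma,\tau) =
\beta(\sigma)\, \sigma(\beta(\tau)) / \beta(\sigma\tau)$. A $1$-cochain $\beta$ is
\emph{normalized} if $\beta(1) = 1$, and a $2$-cochain $\alpha$ is
\emph{normalized} if $\alpha(\sigma,1) = 1$ for all $\sigma$. A sum or product
indexed by $g \mapsto \tau$ runs over the lifts $g$ of $\tau$ along a surjection
of finite groups.

We use the following classical facts, for which see \cite[Ch.\ II \S 16, Ch.\ VI,
Ch.\ VII \S\S 8--11]{CF}, \cite[Ch.\ XI]{Serre} and \cite{Tate66}.
\begin{itemize}
\item[(C1)] For $m \geq k$ the map $C_k \to C_m$ is continuous and injective,
and its image is the group of $\Gal(E_m/E_k)$-invariants.
\item[(C2)] The topological group $C_k$ is metrizable, $G_k$ acts on it
continuously, and the idèle norm $\lVert \cdot \rVert_k : C_k \to \R_{>0}$ has
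compact kernel.
\item[(C3)] The restriction to $H_{k,v}$ of the fundamental class in
$H^2(G_k,C_k)$ is the image of the fundamental class in
$H^2(H_{k,v},E_{k,\dot{v}}^{\times})$ under $E_{k,\dot{v}}^{\times} \to C_k$.
\item[(C4)] For $N = \ker(G_{k+1} \to G_k)$ we have $H^1(N,C_{k+1}) = 1$, and
the fundamental class of $E_k/F$ inflates to the $|N|$-th power of that of
$E_{k+1}/F$. The same holds locally, with $(H_{k,v},E_{k,\dot{v}}^{\times})$ in
place of $(G_k,C_k)$.
\end{itemize}

\section{Preliminaries}

\subsection{The Akizuki-Witt map}

Let $N$ be a normal subgroup of a finite group $G$, and $A$ a $G$-module. For
$\alpha : G \times G \to A$, Taïbi's version of the Akizuki-Witt map is
\[ \AW^2(\alpha)(\sigma,\tau) = \prod_{g \mapsto \tau} \alpha(\sigma,g) \Big/
\prod_{g \mapsto 1} \alpha(\sigma,g) \qquad (\sigma \in G,\ \tau \in G/N). \]
Here and below, maps defined on different quotients of a group are compared after
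inflation. The next lemma is a variant of \cite[Corollary 3.1.7]{Tai}. Its only
role is to show that the fundamental cocycles from which the theorem starts
exist.

\begin{lemm} \label{l:AW}
Assume that $H^1(N,A) = 1$. Let $c \in H^2(G,A)$, and let $\alpha_N \in
Z^2(G/N,A^N)$ be a normalized cocycle whose inflation represents $c^{|N|}$. Then
$\alpha_N$ is the image under $\AW^2$ of a normalized cocycle in $c$.
\end{lemm}
\begin{proof}
Take any normalized $\alpha \in c$ and put $f(\sigma) = \prod_{n \in N}
\alpha(\sigma,n)$. Multiplying the relations $\alpha(\sigma,\tau n) =
\alpha(\sigma,\tau)\, \alpha(\sigma\tau,n) / \sigma(\alpha(\tau,n))$ over $n \in
N$ gives $\AW^2(\alpha) = \alpha^{|N|}/\dd f$. So $\alpha_N / \AW^2(\alpha) =
\dd\gamma$ for some $\gamma : G \to A$. This quotient is trivial on $G \times N$,
that is, $\gamma(\sigma n) = \gamma(\sigma)\, \sigma(\gamma(n))$. In particular
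$\gamma|_N$ is a $1$-cocycle, and after dividing $\gamma$ by the coboundary of an
element of $A$ we have $\gamma|_N = 1$. Then $\gamma$ is constant on cosets of
$N$. Let $\gamma'$ be equal to $\gamma$ on a set of representatives for $G/N$ and
to $1$ elsewhere. For $\sigma,\tau \in G$ we have
\[ \prod_{n \in N} \dd\gamma'(\sigma,\tau n) = \gamma'(\sigma)^{|N|}\,
\sigma(\gamma(\tau)) / \gamma(\sigma\tau). \]
Dividing by the case $\tau = 1$ gives $\AW^2(\dd\gamma') = \dd\gamma$, so
$\alpha\, \dd\gamma'$ is the required cocycle.
\end{proof}

\subsection{A tower of lattices}

For each $k$ fix a section $\zeta_k : V_k \to V_{k+1}$ of the restriction of
places. Let $P_k = \Z[G_k \times V_k]$, with $\Gamma$ acting on the first factor
only: $\sigma(g,w) = (\sigma g,w)$. Let $L_k$ be the kernel of the equivariant map
$P_k \to \Z[V_k]$, $(g,w) \mapsto gw$. Setting
\[ e(g,w) = (g,w) - (1,gw) \]
defines a $\Z$-linear projection $e$ of $P_k$ onto $L_k$. We have $e(1,w) = 0$,
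and the $e(g,w)$ with $g \neq 1$ form a basis of $L_k$. The action of $\Gamma$
reads
\begin{equation} \label{e:action}
\sigma\, e(\tau,w) = e(\sigma\tau,w) - e(\sigma,\tau w).
\end{equation}
Define a $\Gamma$-equivariant homomorphism
\[ t_k : P_k \longrightarrow P_{k+1}, \qquad (\tau,w) \longmapsto \sum_{g \mapsto
\tau} (g,\zeta_k(w)). \]

\begin{lemm} \label{l:lattice}
The map $t_k$ sends $L_k$ into $L_{k+1}$, and
\begin{equation} \label{e:t}
t_k(e(\tau,w)) = \sum_{g \mapsto \tau} e(g,\zeta_k(w)) - \sum_{g \mapsto 1}
e(g,\zeta_k(\tau w)).
\end{equation}
It is injective, and $t_k(L_k)$ is a direct summand of the abelian group
$L_{k+1}$.
\end{lemm}
\begin{proof}
By definition $t_k(e(\tau,w)) = \sum_{g \mapsto \tau} (g,\zeta_k(w)) - \sum_{g
\mapsto 1} (g,\zeta_k(\tau w))$. The image of either sum in $\Z[V_{k+1}]$ has the
form $\sum_{n \in \Gal(E_{k+1}/E_k)} nu$ for some place $u$ above $\tau w$. This
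does not depend on $u$, since $\Gal(E_{k+1}/E_k)$ permutes these places
transitively. So the difference lies in $L_{k+1}$, and applying the projection
$e$ gives \eqref{e:t}.

Choose a set $\Sigma \subset G_{k+1}$ of representatives for $G_k$. Let $q :
P_{k+1} \to P_k$ send $(g,u)$ to $(g|_{E_k},u|_{E_k})$ if $g \in \Sigma$, and to
$0$ otherwise. Then $q \circ t_k$ is the identity, so $e \circ q$ is a left
inverse of $t_k : L_k \to L_{k+1}$.
\end{proof}

From now on we regard $L_k$ as a $\Gamma$-submodule of $L_{k+1}$ via $t_k$, and
put $L = \bigcup_k L_k$. This is a countable group. A complement of $L_k$ in
$L_{k+1}$ is free, being a subgroup of a free abelian group. Therefore \emph{$L$
has a basis which contains a basis of every $L_k$}.

\subsection{Cochains as homomorphisms}

Let $A$ be a commutative group. By cochains of level $k$ with coefficients in
$A$, of degrees $1$ and $2$, we mean maps
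\[ \beta : G_k \to \Maps(V_k,A), \qquad \alpha : \Gamma \times G_k \to
\Maps(V_k,A). \]
We recall \cite[Definitions 4.2.1 and 4.3.1]{Tai}.

\begin{defi} \label{d:AWES}
For $\beta$ and $\alpha$ of level $k+1$, define normalized cochains of level $k$
by
\begin{align*}
\AWES^1_k(\beta)(\tau)(\tau w) &= \frac{\prod_{g \mapsto \tau} \beta(g)(g\,
\zeta_k(w))}{\prod_{g \mapsto 1} \beta(g)(g\, \zeta_k(\tau w))}, \\
\AWES^2_k(\alpha)(\sigma,\tau)(\sigma\tau w) &= \frac{\prod_{g \mapsto \tau}
\alpha(\sigma,g)(\sigma g\, \zeta_k(w))}{\prod_{g \mapsto 1}
\alpha(\sigma,g)(\sigma g\, \zeta_k(\tau w))},
\end{align*}
where $\sigma \in \Gamma$, $\tau \in G_k$, $w \in V_k$, and the lifts $g$ are
taken in $G_{k+1}$.
\end{defi}

These maps are multiplicative and functorial in $A$. On cochains whose values are
constant functions of the place, $\AWES^2_k$ reduces to $\AW^2$.

For normalized cochains $\beta$ and $\alpha$ of level $k$, define homomorphisms
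$x \mapsto \beta\langle x \rangle$ and $x \mapsto \alpha\langle \sigma,x \rangle$
from $L_k$ to $A$ by
\[ \beta\langle e(\tau,w) \rangle = \beta(\tau)(\tau w), \qquad \alpha\langle
\sigma, e(\tau,w) \rangle = \alpha(\sigma,\tau)(\sigma\tau w). \]
These formulas prescribe the values on a basis, and they also hold for $\tau =
1$. They identify normalized $1$-cochains with $\Hom(L_k,A)$, and normalized
$2$-cochains with maps $\Gamma \to \Hom(L_k,A)$.

\begin{prop} \label{p:dict}
Let $\sigma \in \Gamma$ and $x \in L_k$.
\begin{enumerate}
\item If $\beta$ and $\alpha$ are normalized of level $k+1$, then
\[ \AWES^1_k(\beta)\langle x \rangle = \beta\langle x \rangle, \qquad
\AWES^2_k(\alpha)\langle \sigma,x \rangle = \alpha\langle \sigma,x \rangle. \]
\item If $A$ is a $\Gamma$-module and $\beta$ is normalized of level $k$, then
$\dd\beta$ is normalized and
\[ (\dd\beta)\langle \sigma,x \rangle = \sigma(\beta\langle x \rangle) /
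\beta\langle \sigma x \rangle. \]
\end{enumerate}
\end{prop}
\begin{proof}
We may take $x = e(\tau,w)$. Applying $\beta\langle \cdot \rangle$ and
$\alpha\langle \sigma,\cdot \rangle$ to \eqref{e:t} gives the two fractions in
Definition \ref{d:AWES}, whence the first point. For the second,
$\dd\beta(\sigma,1) = \sigma(\beta(1)) = 1$, and by \eqref{e:action}
\[ \frac{\sigma(\beta\langle x \rangle)}{\beta\langle \sigma x \rangle} =
\frac{\sigma\big(\beta(\tau)(\tau w)\big)\; \beta(\sigma)(\sigma\tau
w)}{\beta(\sigma\tau)(\sigma\tau w)} = \dd\beta(\sigma,\tau)(\sigma\tau w).
\qedhere \]
\end{proof}

\section{Construction of compatible Tate cocycles}

\subsection{Global and local fundamental cocycles}
\label{s:fund}

Fix any representatives $\overline{\alpha}_k \in Z^2(G_k,C_k)$ and $\alpha_{k,v}
\in Z^2(H_{k,v},E_{k,\dot{v}}^{\times})$ of the fundamental classes, for $k \geq
0$ and $v \in V$, such that
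\begin{equation} \label{e:fund}
\AW^2(\overline{\alpha}_{k+1}) = \overline{\alpha}_k, \qquad
\AW^2(\alpha_{k+1,v}) = \alpha_{k,v}.
\end{equation}
Here $\AW^2$ refers to the surjections $G_{k+1} \to G_k$ and $H_{k+1,v} \to
H_{k,v}$. Such families exist by (C4) and Lemma \ref{l:AW}, starting from the
trivial cocycles for $k = 0$. The relations \eqref{e:fund} force all these
cocycles to be normalized.

\subsection{Adèlic cocycles}
\label{s:adelic}

For every $k$ and every $w \in V_k$, lying above $v \in V$ say, fix $r_w \in G_k$
such that
\begin{equation} \label{e:r}
r_w \dot{v}_k = w, \qquad r_{\dot{v}_k} = 1, \qquad r_u|_{E_k} = r_w \
\text{ for all } u \in V_{k+1} \text{ above } w.
\end{equation}
This can be done by induction on $k$, because $\Gal(E_{k+1}/E_k)$ is transitive
on the places above $w$. Put
\[ h(\sigma,w) = r_{\sigma w}^{-1}\, \sigma\, r_w \in H_{k,v}, \]
and let $j_w : E_{k,\dot{v}}^{\times} \to I_k$ be the inclusion of the factor at
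$\dot{v}_k$ followed by $r_w$. Thus $j_w(y)$ has component $r_w(y)$ at $w$ and
$1$ elsewhere. Since $r_u$ extends $r_w$ when $u \in V_{k+1}$ lies above $w$, we
have in $I_{k+1}$
\begin{equation} \label{e:j}
j_w(y) = \prod_{u | w} j_u(y) \qquad (y \in E_{k,\dot{v}}^{\times}).
\end{equation}
Define a normalized cochain $\alpha'_k : G_k \times G_k \to \Maps(V_k,I_k)$ by
\begin{equation} \label{e:alphaprime}
\alpha'_k(\sigma,\tau)(\sigma\tau w) = j_{\sigma\tau w} \Big( \alpha_{k,v} \big(
h(\sigma,\tau w), h(\tau,w) \big) \Big).
\end{equation}
It is a cocycle. Indeed $h(\sigma\tau,w) = h(\sigma,\tau w)\, h(\tau,w)$ and
$\sigma \circ j_w = j_{\sigma w} \circ h(\sigma,w)$, so the cocycle relation for
$\alpha'_k$ at $(\rho,\sigma,\tau)$, evaluated at $\rho\sigma\tau w$, is the image
under $j_{\rho\sigma\tau w}$ of the relation for $\alpha_{k,v}$ at
$(h(\rho,\sigma\tau w), h(\sigma,\tau w), h(\tau,w))$.

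\begin{rema}
The choices in \cite[\S 4.2]{Tai} are a special case of ours. There $r_w$ is the
image in $G_k$ of the element of a product $R_{0,v} \cdots R_{k,v} \subset \Gamma$
which takes $\dot{v}_k$ to $w$. Each factor contains $1$ and $R_{k+1,v}$ acts
trivially on $E_k$, so \eqref{e:r} holds, and \eqref{e:alphaprime} is the cocycle
$\alpha'_k$ defined there. In \cite{Tai} the sections $\zeta_k$ are also derived
from the sets $R_{k,v}$, whereas ours are arbitrary.
\end{rema}

\begin{lemm} \label{l:adelic}
The cocycles \eqref{e:alphaprime} satisfy $\AWES^2_k(\alpha'_{k+1}) = \alpha'_k$.
\end{lemm}
\begin{proof}
Let $\sigma \in \Gamma$, $\tau \in G_k$, and $w \in V_k$ above $v$. By
\eqref{e:r}, the map
\[ g \longmapsto (u,\eta) = \big( g\, \zeta_k(w),\ h(g,\zeta_k(w)) \big) \]
is a bijection from the lifts of $\tau$ in $G_{k+1}$ to the pairs formed by a
place $u \in V_{k+1}$ above $\tau w$ and a lift $\eta \in H_{k+1,v}$ of
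$h(\tau,w)$. Its inverse is $(u,\eta) \mapsto r_u\, \eta\, r_{\zeta_k(w)}^{-1}$.
So the numerator of $\AWES^2_k(\alpha'_{k+1})(\sigma,\tau)(\sigma\tau w)$ equals
\[ \prod_{u | \tau w} j_{\sigma u} \Big( \prod_{\eta \mapsto h(\tau,w)}
\alpha_{k+1,v}\big(h(\sigma,u),\eta\big) \Big). \]
The denominator is obtained by replacing $(\tau,w)$ with $(1,\tau w)$, so it is
the same expression with $\eta \mapsto 1$. As $h(\sigma,u)$ lifts $h(\sigma,\tau
w)$, the quotient is
\[ \prod_{u | \tau w} j_{\sigma u} \Big( \alpha_{k,v}\big(h(\sigma,\tau w),
h(\tau,w)\big) \Big) \]
by \eqref{e:fund}. This equals $\alpha'_k(\sigma,\tau)(\sigma\tau w)$ by
\eqref{e:j}.
\end{proof}

\subsection{Passing to the limit}

For $y \in C_k$ put $|y| = \lVert y \rVert_k^{1/[E_k:\Q]}$. This does not depend
on $k$, and defines a $\Gamma$-invariant homomorphism $C \to \R_{>0}$. We embed
$\R_{>0}$ in $C_0$ diagonally at the archimedean places, so that $|s| = s$ for $s
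\in \R_{>0}$.

\begin{prop} \label{p:limit}
Let $z : \Gamma \times L \to C$ be a map, and consider the equation
\begin{equation} \label{e:main}
\sigma(b(x)) / b(\sigma x) = z(\sigma,x).
\end{equation}
Suppose that for every $m$ some $b_m \in \Hom(L_m,C_m)$ satisfies it on $\Gamma
\times L_m$. Then some $b \in \Hom(L,C)$ satisfies it on $\Gamma \times L$, and
maps $L_k$ into $C_k$ for every $k$.
\end{prop}
\begin{proof}
The homomorphism $\mu_m : L_m \to \R_{>0} \subset C_0$ defined by $\mu_m(x) =
\prod_{g \in G_m} |b_m(gx)|^{1/|G_m|}$ satisfies $\sigma(\mu_m(x)) = \mu_m(x) =
\mu_m(\sigma x)$. So $b'_m = b_m/\mu_m$ is also a solution on $\Gamma \times L_m$.

Let $x \in L_k$ and $m \geq k$. The equation for $b_k$ shows that $z(\sigma,x)$
only depends on the image of $\sigma$ in $G_k$, and is trivial for $\sigma \in
\Gal(\overline{F}/E_k)$. Such a $\sigma$ fixes $x$, hence it fixes $b'_m(x)$ by
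\eqref{e:main}. Thus $b'_m(x) \in C_k$ by (C1). Moreover
\[ |b'_m(x)| = \prod_{g \in G_m} \left( \frac{|b_m(x)|}{|b_m(gx)|}
\right)^{1/|G_m|} = \prod_{g \in G_m} |z(g,x)|^{1/|G_m|} = \prod_{g \in G_k}
|z(g,x)|^{1/|G_k|} \]
does not depend on $m$. By (C2), the sequence $(b'_m(x))_{m \geq k}$ stays in a
compact metrizable subset of $C_k$.

There are countably many pairs $(k,x)$ with $x \in L_k$. A diagonal extraction
gives one subsequence along which $b'_m(x)$ converges in $C_k$ for all of them.
The limit $b(x)$ is independent of the choice of $k$, by (C1). For $x,y \in L_k$
the identities $b'_m(x+y) = b'_m(x)\, b'_m(y)$ and \eqref{e:main} hold in $C_k$,
and they pass to the limit.
\end{proof}

\subsection{Tate cocycles}

We view $\overline{\alpha}_k$ as a cocycle with values in the constant functions
$V_k \to C_k$. A \emph{Tate cocycle} for $E_k/F$ is a cocycle $\alpha'_k\,
\dd\beta$, with $\beta \in C^1(G_k,\Maps(V_k,I_k))$, whose reduction to idèle
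classes is $\overline{\alpha}_k$. We can now prove \cite[Theorem 4.4.2]{Tai}.

\begin{theo} \label{t:main}
For any choice of the sections $\zeta_k$, of fundamental cocycles satisfying
\eqref{e:fund} and of elements $r_w$ satisfying \eqref{e:r}, there are cochains
\[ \beta_k \in C^1\big(G_k,\Maps(V_k,I(E_k,S_k))\big) \]
such that for all $k \geq 0$:
\begin{enumerate}
\item $\overline{\alpha}_k / \overline{\alpha'_k} = \dd(\overline{\beta_k})$,
\item $\AWES^1_k(\beta_{k+1}) = \beta_k$,
\item $\alpha_k := \alpha'_k\, \dd\beta_k$ is a Tate cocycle, and
$\AWES^2_k(\alpha_{k+1}) = \alpha_k$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $z_k = \overline{\alpha}_k / \overline{\alpha'_k}$, a normalized cocycle. By
\eqref{e:fund} and Lemma \ref{l:adelic} we have $\AWES^2_k(z_{k+1}) = z_k$. By
Proposition \ref{p:dict}, the maps $z_k\langle \cdot,\cdot \rangle$ are therefore
the restrictions of a single map $z : \Gamma \times L \to C$.

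By Shapiro's lemma, restriction to the subgroups $H_{k,v}$ followed by evaluation
at the places $\dot{v}_k$ is an isomorphism
\[ H^2(G_k,\Maps(V_k,C_k)) \simeq \prod_{v \in V} H^2(H_{k,v},C_k). \]
Since $r_{\dot{v}_k} = 1$, the component of $z_k$ at $v$ is the restriction of
$\overline{\alpha}_k$ divided by the image of $\alpha_{k,v}$, and its class is
trivial by (C3). So $z_k = \dd\gamma_k$ for some $\gamma_k : G_k \to
\Maps(V_k,C_k)$, and $\gamma_k(1) = z_k(1,1) = 1$. By Proposition \ref{p:dict},
$\gamma_k\langle \cdot \rangle$ solves \eqref{e:main} on $\Gamma \times L_k$.
Proposition \ref{p:limit} now gives a solution $b : L \to C$ with $b(L_k) \subset
C_k$ for all $k$.

Take a basis of $L$ containing a basis of every $L_k$. For $x$ in this basis, let
$k$ be minimal such that $x \in L_k$, and lift $b(x)$ to $I(E_k,S_k)$. This
defines a homomorphism $\tilde{b} : L \to I$ lifting $b$. Since the groups
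$I(E_k,S_k)$ increase with $k$, we have $\tilde{b}(L_k) \subset I(E_k,S_k)$. Let
$\beta_k$ be the normalized cochain corresponding to $\tilde{b}|_{L_k}$, that is
\[ \beta_k(\tau)(\tau w) = \tilde{b}(e(\tau,w)) \qquad (\tau \in G_k,\ w \in
V_k). \]

It remains to read the three assertions through Proposition \ref{p:dict}. The
first is equation \eqref{e:main} for $b$, and it says that $\alpha_k$ is a Tate
cocycle. The second says that $\tilde{b}|_{L_{k+1}}$ restricts to
$\tilde{b}|_{L_k}$. Finally, for $\sigma \in \Gamma$ and $x \in L_k$, Lemma
\ref{l:adelic} gives
\[ \alpha_{k+1}\langle \sigma,x \rangle = \alpha'_{k+1}\langle \sigma,x \rangle\,
\frac{\sigma(\tilde{b}(x))}{\tilde{b}(\sigma x)} = \alpha'_k\langle \sigma,x
\rangle\, \frac{\sigma(\tilde{b}(x))}{\tilde{b}(\sigma x)} = \alpha_k\langle
\sigma,x \rangle, \]
which means that $\AWES^2_k(\alpha_{k+1}) = \alpha_k$.
\end{proof}

\begin{thebibliography}{Kal18}

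\bibitem[AT09]{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea
Publishing, Providence, 2009.

\bibitem[CF67]{CF} J.~W.~S. Cassels and A.~Fröhlich (eds.), \emph{Algebraic
number theory}, Academic Press, London, 1967.

\bibitem[Kal16]{Kalri} T.~Kaletha, \emph{Rigid inner forms of real and $p$-adic
groups}, Ann. of Math. (2) \textbf{184} (2016), 559--632.

\bibitem[Kal18]{Kalgri} T.~Kaletha, \emph{Global rigid inner forms and
multiplicities of discrete automorphic representations}, Invent. Math.
\textbf{213} (2018), 271--369.

\bibitem[KT23]{KT} T.~Kaletha and O.~Taïbi, \emph{Global rigid inner forms vs
isocrystals}, Doc. Math. \textbf{28} (2023), 765--826.

\bibitem[Lan83]{Lan} R.~P. Langlands, \emph{Les débuts d'une formule des traces
stable}, Publ. Math. Univ. Paris VII, vol.~13, 1983.

\bibitem[ST24]{ST} J.~Sempliner and R.~Taylor, \emph{Cocycles for Kottwitz
cohomology}, arXiv:2407.06031.

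\bibitem[Ser79]{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in
Mathematics, vol.~67, Springer, 1979.

\bibitem[Ta\"{\i}17]{Tai} O.~Taïbi, \emph{On global rigid inner forms},
arXiv:1701.01330. Published as \emph{Akizuki--Witt maps and Kaletha's global
rigid inner forms}, Algebra Number Theory \textbf{12} (2018), 833--884. Numbering
refers to the arXiv version.

\bibitem[Tat52]{Tate52} J.~Tate, \emph{The higher dimensional cohomology groups
of class field theory}, Ann. of Math. (2) \textbf{56} (1952), 294--297.

\bibitem[Tat66]{Tate66} J.~Tate, \emph{The cohomology groups of tori in finite
Galois extensions of number fields}, Nagoya Math. J. \textbf{27} (1966),
709--719.

\bibitem[Tat79]{Tate79} J.~Tate, \emph{Number theoretic background}, Automorphic
forms, representations and $L$-functions, Proc. Sympos. Pure Math., vol.~33,
part~2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

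\end{document}
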